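\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\tb}{\bar\theta}
\newcommand{\rb}{\bar\rho}
\newcommand{\vt}{\vartheta}
\newcommand{\tS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Real}{Re}

\title{\textbf{Breakdown of the low Mach number limit for a viscous
heat-conducting gas in a container with no-slip walls}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
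We study the low Mach number limit of the Navier--Stokes--Fourier system for a
perfect gas in a smooth bounded domain in $\R^3$, with no-slip walls held at a
prescribed temperature. We prove that the uniform bounds on which this limit rests
are false in general. For every choice of the physical constants there are a domain
and a wall temperature, uniformly as close to a constant as desired, for which the
gas at rest is linearly unstable with a growth rate of order ${\rm Ma}^{-1/2}$. In the
same container, smooth data converging to the state of rest generate solutions of
the nonlinear system whose supremum norm exceeds a negative power of ${\rm Ma}$
within a time that tends to zero.
\end{abstract}

\section{Introduction}

This paper concerns the singular limit, for vanishing Mach number, of a viscous
compressible fluid enclosed by no-slip walls, when the pressure depends at leading
order on a diffusing quantity that is not uniform in space. We work with the basic
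model of this kind, the Navier--Stokes--Fourier system for a perfect gas with a
prescribed wall temperature, and we prove that the limit can break down. The
acoustic boundary layer, which is usually relied upon to absorb sound, may instead
amplify it, at a rate that becomes infinite as the Mach number $\ep$ tends to zero.

The question arises from the work of S\"uli and Wr\'oblewska-Kami\'nska \cite{SW},
who justified the incompressible limit for compressible bead-spring chain models of
dilute polymers. Their setting has two simplifying features. The velocity satisfies
a complete slip condition, the no-slip case being left open. In addition, the
polymer number density, which solves a convection-diffusion equation, is removed
from the leading-order pressure by scaling its coefficient with $\ep^2$. For simple
fluids, with the temperature as the diffusing quantity, each of these restrictions
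has been lifted separately. It is natural to expect that they can be lifted
together. Our main result shows that this is not so when the wall temperature is
prescribed.

The rigorous theory goes back to Klainerman and Majda \cite{KM} for classical
solutions and to Lions and Masmoudi \cite{LM} for weak solutions. Desjardins,
Grenier, Lions and Masmoudi \cite{DGLM} found that in a barotropic fluid a no-slip
wall damps acoustic modes at the rate $\ep^{-1/2}$, under a geometric condition on
the domain; see also \cite{JM}. Heat-conducting fluids with temperature variations
of size $O(\ep)$ are treated in \cite{FN} and, for a prescribed wall temperature, in
\cite{BFO}. For variations of size $O(1)$, uniform bounds were obtained by
M\'etivier and Schochet \cite{MS} for the Euler equations and by Alazard \cite{Al}
for the Navier--Stokes--Fourier system. Alazard's theorem states that, in the whole
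space or on the torus, data for which the velocity, the temperature and
$(p-1)/\ep$ are bounded in a high Sobolev norm generate solutions that stay bounded
on a time interval independent of $\ep$. He singles out boundary layers as the
obstacle in domains with walls. Uniform bounds under slip conditions were later
proved in \cite{MRS,Su}, and no-slip walls with large temperature variations are the
subject of the recent preprint \cite{GJJO}. It follows from our theorem that any
positive result of this kind has to restrict the thermal boundary condition, the
geometry, or the preparation of the data.

The mechanism is familiar to physicists as the thermoacoustic effect. Its formal
linear theory was developed by Kramers \cite{Kr} and Rott \cite{Ro}, following
Kirchhoff \cite{Ki}, and the growth rate \eqref{lambda} below agrees with the
boundary layer formula in Swift's review \cite{Sw}. We claim no novelty for that
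formula. What we have not found in the literature is a proof that the instability
occurs for the Navier--Stokes--Fourier system, or any account of its consequences
for the nonlinear singular limit.

The main difficulty is that the relative energy about a nonuniform temperature is
only known to grow at most at the rate $\ep^{-1}$, far above the rate $\ep^{-1/2}$
that we wish to detect. We therefore do not estimate the distance to an approximate
solution. Instead we test the nonlinear equations with an approximate
\emph{adjoint} mode. With the bounds supplied by the energy equality, the nonlinear
terms are exactly as large as the term that produces growth. The key step,
Proposition \ref{prop:unif}, improves those bounds by a power of $\ep$.

The rest of this section sets up the problem and states the results. They are proved
in Section \ref{sec2}, and Section \ref{sec3} describes what remains open.

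\subsection{Dimensionless form of the Navier--Stokes--Fourier system}

Let $\Omega\subset\R^3$ be a bounded connected open set with $C^\infty$ boundary. The
density $\rho$, the velocity $u$ and the temperature $\theta$ satisfy
\begin{equation}\label{NSF}
\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\ep^{-2}\nabla p&=\dv\tS(u),\\
c_v\big(\partial_tp+\dv(pu)\big)+p\dv u&=\kappa\Delta\theta+\ep^2\,\tS(u):\nabla u,
\end{aligned}
\end{equation}
where $p=\rho\theta$ and
$\tS(u)=\mu(\nabla u+\nabla u^{\rm T}-\frac23\dv u\,\mathbb I)+\eta\dv u\,\mathbb I$.
The constants $\mu>0$, $\eta\ge0$, $\kappa>0$ and $\gamma>1$ are independent of $\ep$,
and we put
\[
c_v=\frac1{\gamma-1},\qquad c_p=\gamma c_v,\qquad \chi=\frac{\kappa}{c_p},\qquad
P=\frac\mu\chi ,\qquad q=\frac{p-1}{\ep}.
\]
Thus $P$ is the Prandtl number and $q$ is the scaled pressure fluctuation. The
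boundary conditions are
\begin{equation}\label{bc}
u=0,\qquad\theta=\tb\qquad\text{on }\partial\Omega,
\end{equation}
where $\tb\in C^\infty(\overline\Omega)$ is a positive harmonic function. With
$\rb=1/\tb$, the \emph{state of rest} $(\rb,0,\tb)$ solves
\eqref{NSF}--\eqref{bc} for every $\ep$. It also solves the formal limit system, in
which $p$ depends on time only.

By a \emph{classical solution} on $[0,T]$ we mean one with $\rho,\theta>0$,
$(\rho,u,\theta)\in C([0,T];H^3)$ and $(u,\theta)\in L^2(0,T;H^4)$. We shall use the
following known fact, for fixed $\ep$. Smooth data with positive density and
temperature that satisfy the compatibility conditions generate a unique classical
solution on a maximal interval $[0,T_*)$, and if $T_*<\infty$ then $\rho+\theta+|u|$
is unbounded on $[0,T_*)\times\Omega$; see \cite{VZ} and \cite{BFM}.

In terms of $\varrho=(\rho-\rb)/\ep$ and $\Theta=(\theta-\tb)/\ep$, the linearisation
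about the state of rest is
\begin{equation}\label{lin}
\begin{gathered}
\partial_t\varrho+\ep^{-1}\dv(\rb u)=0,\qquad
\gamma^{-1}\partial_tq+\ep^{-1}\dv u=\chi\Delta\Theta,\\
\rb\,\partial_tu+\ep^{-1}\nabla q=\dv\tS(u),\qquad q=\tb\varrho+\rb\,\Theta .
\end{gathered}
\end{equation}
We call $z\in\mathbb C$ an \emph{eigenvalue} of \eqref{lin} if there is a nonzero
solution $e^{zt}(\varrho,u,\Theta)$ with $\varrho\in L^2$ and $u,\Theta\in H^1_0$.

\subsection{Main result}

\begin{theorem}[Main theorem]\label{main}
There is an absolute constant $\sigma>0$ with the following property. For all
$\mu,\eta,\kappa,\gamma$ as above and every $\beta\in(0,1)$ there exist a smooth
bounded domain $\Omega\subset\R^3$, a harmonic polynomial $\tb$ with $|\tb-1|<\beta$
on $\overline\Omega$, a function $q_0\in C_c^\infty(\Omega)$ and constants
$c,C,\ep_0>0$ such that, for $0<\ep\le\ep_0$:
\begin{itemize}
\item[(i)] The linearised system \eqref{lin} has an eigenvalue $z$ with
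$\Real z\ge c\,\ep^{-1/2}$.
\item[(ii)] For every $a\in(0,1]$, the classical solution of
\eqref{NSF}--\eqref{bc} with
\begin{equation}\label{data}
u(0)=0,\qquad\theta(0)=\tb,\qquad p(0)=1+\ep a\,q_0
\end{equation}
satisfies, at some time $t<T_*$ with $t\le C\sqrt\ep\,|\log\ep|$, at least one of the
inequalities
\[
\|(u,q)(t)\|_{L^2(\Omega)}\ge a\,\ep^{-\sigma},\qquad
\|(\rho,\theta,u,q)(t)\|_{L^\infty(\Omega)}\ge\ep^{-\sigma}.
\]
\end{itemize}
\end{theorem}

The data \eqref{data} coincide with the state of rest near $\partial\Omega$, so they
are compatible to all orders. The choice $a=\ep^{\sigma/2}$ gives the following.

\begin{corollary}\label{cor}
In this container there are classical solutions whose data
$(\rho_\ep,u_\ep,\theta_\ep,q_\ep)(0)$ converge to $(\rb,0,\tb,0)$ in
$C^\infty(\overline\Omega)$, and times $t_\ep\to0$, such that
\[
\|(\rho_\ep,\theta_\ep,u_\ep,q_\ep)(t_\ep)\|_{L^\infty(\Omega)}\ge c\,\ep^{-\sigma/2}.
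\]
\end{corollary}

So Alazard's uniform bounds do not extend to \eqref{NSF}--\eqref{bc}, on any fixed
time interval or in any norm that controls the supremum norm. By (i), the linearised
problem admits no uniform estimate even if one allows the loss of an arbitrary power
of $\ep$.

Theorem \ref{main} comes from a criterion that applies to any container. An
\emph{acoustic mode} is a real solution of
\begin{equation}\label{mode}
-\dv(\tb\nabla\phi)=\Lambda\phi\ \text{ in }\Omega,\qquad
\partial_n\phi=0\ \text{ on }\partial\Omega,\qquad\int_\Omega\phi^2=1,
\end{equation}
with $\Lambda>0$. It is called simple if the eigenvalue $\Lambda$ is simple. With
$\omega=\sqrt{\gamma\Lambda}$ we define
\begin{gather}
\cG(\phi)=\int_{\partial\Omega}\sqrt{\tb}\,\bigg(
\frac{\phi\,\nabla\tb\cdot\nabla\phi}{1+\sqrt P}
-\sqrt P\,\tb|\nabla\phi|^2-(\gamma-1)\Lambda\phi^2\bigg){\rm d}S,\label{G}\\
\lambda=\frac{i\omega}{\ep}+\frac{\lambda_1}{\sqrt\ep},\qquad
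\lambda_1=e^{i\pi/4}\,\frac{\gamma\sqrt\chi}{2\,\omega^{3/2}}\;\cG(\phi).\label{lambda}
\end{gather}
The last two terms in \eqref{G} are the viscous and thermal losses at the wall. The
first has no sign, and it vanishes if the wall temperature is constant. The
\emph{amplitude} of the mode in a given solution is
\[
\cA(t)=\int_\Omega\Big(\frac1\gamma\,q\,\phi+\frac1{i\omega}\,u\cdot\nabla\phi\Big){\rm d}x .
\]

\begin{theorem}\label{law}
Let $\Omega$ and $\tb$ be arbitrary and let $\phi$ be a simple acoustic mode. There
are an absolute constant $N$, and constants $C,\ep_0>0$ depending on $\Omega$, $\tb$,
$\phi$ and the gas, such that for $0<\ep\le\ep_0$:
\begin{itemize}
\item[(i)] The system \eqref{lin} has an eigenvalue $z$ with
$|z-\lambda|\le\ep^{-3/8}$.
\item[(ii)] Let $1\le M\le\ep^{-1/N}$ and $T\le M\sqrt\ep$. Consider a classical
solution on $[0,T]$ with $u(0)=0$, $\theta(0)=\tb$ and $\rho,\theta,|u|,|q|\le M$, and
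let $A=\max_{[0,T]}\|(u,q)\|_{L^2(\Omega)}$. Then
\begin{equation}\label{amp}
\frac1{\sqrt\ep}\int_0^T\big|\cA(t)-e^{\lambda t}\cA(0)\big|\,{\rm d}t
\le CM^N\ep^{1/16}\big(1+e^{T\Real\lambda}\big)A .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proposition}\label{example}
For all $\gamma>1$, $P>0$ and $\beta\in(0,1)$ there are a smooth bounded domain
$\Omega\subset\R^3$, a harmonic polynomial $\tb$ with $|\tb-1|<\beta$ on
$\overline\Omega$, and a simple acoustic mode $\phi$ with $\cG(\phi)>0$.
\end{proposition}

\section{Proof of the main result}\label{sec2}

Throughout, $h=\sqrt\ep$ and $d(x)={\rm dist}(x,\partial\Omega)$. We write $\|\cdot\|$
for the norm of $L^2(\Omega)$ and $\|\cdot\|_T$ for that of
$L^2((0,T)\times\Omega)$. The symbols $\int$ and $\iint$ without limits denote
integration over these two sets.

In Sections \ref{ss:en}, \ref{ss:un} and \ref{ss:gr} we consider a solution as in
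Theorem \ref{law}(ii), and $F\lesssim G$ means $F\le CM^nG$ with an absolute exponent
$n$. Only finitely many exponents occur, and $N$ is taken larger than four times each
of them. Every factor $CM^nh$ is then as small as we wish if $\ep_0$ is small.
Moreover $\frac12\le p\le\frac32$, so that
\[
\rho,\ \theta,\ \rho^{-1},\ \theta^{-1},\ |u|,\ |q|,\ A\ \lesssim1,\qquad T\lesssim h .
\]

\subsection{Energy equality}\label{ss:en}

Put $r=\rho-\rb$, $\vt=\theta-\tb$ and $m=\rho u$. The equation of state gives
\begin{equation}\label{state}
\ep q=\rho\vt+\tb r,\qquad\text{hence}\qquad|r|\lesssim|\vt|+\ep|q| .
\end{equation}
Since $\tb$ is harmonic, the balances of mass and of total energy can be written as
\begin{align}
\partial_tr+\dv(\rb u+ru)&=0,\label{mass}\\
\ep\,\partial_te+\dv(u+G)&=\chi\Delta\vt,\label{energy}
\end{align}
where
\[
e=\frac q\gamma+\frac{\ep\rho|u|^2}{2c_p},\qquad
G=\ep qu+G_0,\qquad G_0=\frac{\ep^2}{c_p}\Big(\frac12\rho|u|^2u-\tS(u)u\Big).
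\]

The entropy $s=c_v\log\theta-\log\rho$ satisfies
$\rho\theta(\partial_ts+u\cdot\nabla s)=\kappa\Delta\theta+\ep^2\tS(u):\nabla u$.
Let $\bar s=c_p\log\tb$ and $f(y)=y-1-\log y$. We use the relative ballistic energy
(cf.\ \cite{CF})
\[
\mathcal H=c_vp-\rho\tb(s-\bar s+c_p)+1
=c_v\rho\tb\,f(\theta/\tb)+\rho\tb\,f(\rb/\rho),
\]
which satisfies $\vt^2+r^2\lesssim\mathcal H\lesssim\vt^2+r^2$. The material
derivative of $\tb(c_p-\bar s)$ is $-\bar s\,u\cdot\nabla\tb$. Combining the energy
and entropy balances, and integrating $(\vt/\theta)\Delta\vt$ by parts, we obtain
\begin{equation}\label{ballistic}
\begin{split}
\frac{\rm d}{{\rm d}t}\int\Big(\frac{\ep^2}2\rho|u|^2+\mathcal H\Big)
&+\ep^2\int\frac{\tb}{\theta}\,\tS(u):\nabla u
+\kappa\int\frac{\tb}{\theta^2}|\nabla\vt|^2\\
&=\kappa\int\frac{\vt}{\theta^2}\nabla\tb\cdot\nabla\vt
-\int\rho(s-\bar s)\,u\cdot\nabla\tb .
\end{split}
\end{equation}
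Define
\[
X^2=\max_{[0,T]}\big(\|\vt\|^2+\|r\|^2\big)+\|\nabla\vt\|_T^2+\ep^2\|\nabla u\|_T^2 .
\]
We integrate \eqref{ballistic} in time and use Korn's inequality. By Young's
inequality the first term on the right is bounded by half of the thermal dissipation
plus $CM^nTX^2$, and both are absorbed. Since $|s-\bar s|\lesssim|\vt|+\ep|q|$ and
$\int\mathcal H(0)\lesssim\ep^2A^2$, it follows that
\begin{equation}\label{Xineq}
X^2\lesssim A^2h^3+A\int_0^T\|\vt\|\,{\rm d}t .
\end{equation}
The last integral is at most $TX$. This gives the preliminary bounds
\begin{equation}\label{prelim}
X\lesssim Ah,\qquad\max_{[0,T]}\|e\|\lesssim A,\qquad
\max_{[0,T]}\|ru\|\lesssim Ah,\qquad\|G\|_T\lesssim Ah^{5/2}.
\end{equation}

\subsection{Uniform estimates}\label{ss:un}

The bound $X\lesssim Ah$ is what one would see if the fluid moved steadily across the
isotherms with speed $A$ for a time $h$. The next lemma says that this does not
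happen: the displacement
\[
\xi(t,x)=\int_0^tu(t',x)\,{\rm d}t'
\]
is smaller than the obvious estimate $\|\xi\|_T\lesssim Ah^{3/2}$ suggests.

\begin{lemma}\label{lem:xi}
$\|\xi\|_T\lesssim Ah^{7/4}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{grad}
\Big|\int\xi(t)\cdot\nabla\varphi\Big|\lesssim Ah^{5/4}\|\varphi\|_{H^1}
\qquad\text{for all }\varphi\in H^1(\Omega),\ t\in[0,T].
\end{equation}
Let $\|\varphi\|_{H^1}=1$ and $\ell=h^{1/2}$. Using a cut-off function of $d/\ell$,
write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ vanishes near $\partial\Omega$
and $\varphi_2$ is supported in $\{d\le\ell\}$. The trace inequality on the level sets
of $d$ gives
\[
\|\varphi_2\|\le C\ell^{1/2},\qquad
\|\varphi_1\|_{H^1}+\|\varphi_2\|_{H^1}\le C\ell^{-1/2}.
\]
We integrate \eqref{energy} in time and test it with $\varphi_1$. By \eqref{prelim},
\[
\Big|\int\xi\cdot\nabla\varphi_1\Big|
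=\Big|\ep\int\big(e(t)-e(0)\big)\varphi_1
+\int_0^t\!\!\int(\chi\nabla\vt-G)\cdot\nabla\varphi_1\Big|
\lesssim Ah^{3/2}\ell^{-1/2}.
\]
Similarly, testing \eqref{mass} with $\tb\varphi_2$ and using $\|\xi(t)\|\lesssim Ah$,
\[
\begin{split}
\Big|\int\xi\cdot\nabla\varphi_2\Big|
&=\Big|\int\Big(\tb\big(r(t)-r(0)\big)-\rb\,\xi\cdot\nabla\tb\Big)\varphi_2
-\int_0^t\!\!\int ru\cdot\nabla(\tb\varphi_2)\Big|\\
&\lesssim Ah\,\ell^{1/2}+Ah^2\ell^{-1/2}.
\end{split}
\]
These two estimates prove \eqref{grad}.

Now let $(v,\Pi)$, with $\int\Pi=0$, solve the backward Stokes problem
\[
-\rb\,\partial_tv-\mu\Delta v+\nabla\Pi=\xi,\qquad\dv v=0,\qquad
v|_{\partial\Omega}=0,\qquad v(T)=0 .
\]
Multiplication by $\partial_tv$, followed by the $H^2$ estimate for the stationary
Stokes system, yields
\[
\|\partial_tv\|_T+\max_{[0,T]}\|\nabla v\|+\|\Pi\|_{L^2(0,T;H^1)}\le C\|\xi\|_T ,
\]
with $C$ independent of $T$. Hence $\|v\|_T\lesssim h\|\xi\|_T$ and
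$\|\nabla v\|_T\lesssim h^{1/2}\|\xi\|_T$.

Let $K(t)=\int_0^t\rho u\otimes u\,{\rm d}t'$, so that $\|K\|_T\lesssim Ah^{3/2}$. As
$u(0)=0$, the momentum equation integrated in time and tested with $v(t)$ reads
$\int(\rho u\cdot v+\mu\nabla\xi:\nabla v)=\int K:\nabla v$. Therefore
\[
\begin{split}
\|\xi\|_T^2&=\iint\big(\rb u\cdot v+\mu\nabla\xi:\nabla v+\xi\cdot\nabla\Pi\big)
=\iint\big(-ru\cdot v+K:\nabla v+\xi\cdot\nabla\Pi\big)\\
&\lesssim A\big(h^{5/2}+h^2+h^{7/4}\big)\|\xi\|_T ,
\end{split}
\]
where we used \eqref{prelim} and \eqref{grad}.
\end{proof}

\begin{proposition}\label{prop:unif}
$X\lesssim Ah^{9/8}$.
\end{proposition}

\begin{proof}
Let $\Xi(t)=\int_t^T\vt\,{\rm d}t'$. This function vanishes on $\partial\Omega$ and at
$t=T$, and by \eqref{prelim} it satisfies $\|\Xi(t)\|\lesssim Ah^2$ and
$\|\nabla\Xi(t)\|\lesssim Ah^{3/2}$. Test \eqref{energy} with $\Xi$, test \eqref{mass}
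with $\tb\,\Xi$, and subtract. The terms $\iint u\cdot\nabla\Xi$ cancel. We use
$\tb r=\ep q-\rho\vt$, and we integrate by parts in time to replace $\Xi u$ by
$\vt\xi$. The result is
\[
\begin{split}
\iint\rho\vt^2+\frac\chi2\|\nabla\Xi(0)\|^2={}&-\iint\rb\,\vt\,\xi\cdot\nabla\tb
+\ep\iint(q-e)\vt+\ep\int(e-q)(0)\,\Xi(0)\\
&+\iint G\cdot\nabla\Xi-\iint ru\cdot\nabla(\tb\,\Xi).
\end{split}
\]
By \eqref{prelim}, the last four terms are $\lesssim A^2h^4$, $A^2h^4$, $A^2h^{9/2}$ and
$A^2h^{7/2}$, respectively. Lemma \ref{lem:xi} then gives
$\|\vt\|_T\lesssim Ah^{7/4}$, so $\int_0^T\|\vt\|\,{\rm d}t\lesssim Ah^{9/4}$. It
remains to insert this in \eqref{Xineq}.
\end{proof}

\subsection{The acoustic mode and its boundary layers}

We construct an approximate eigenfunction of the adjoint of \eqref{lin}, by a
boundary layer expansion of the type used in \cite{DGLM}. For complex-valued
functions $\Phi$, $\Psi$ and a vector field $w$ let
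\begin{equation}\label{res}
\begin{aligned}
R_1&=\gamma^{-1}\lambda\Phi-\ep^{-1}\dv w-\chi\tb\Delta\Phi,\\
R_2&=\lambda\Psi+\chi\tb^2\Delta\Phi,\\
R_3&=\lambda w-\ep^{-1}(\tb\nabla\Phi+\nabla\Psi)-\tb\dv\tS(w).
\end{aligned}
\end{equation}
We write $E=e^{-cd/h}$, with a small fixed $c>0$, and $g=1+E/h$. Note that
$\|g\|\le Ch^{-1/2}$.

\begin{lemma}\label{lem:adj}
For small $\ep$ there exist $\Phi,\Psi,w\in C^\infty(\overline\Omega)$ such that
$\Phi=0$ and $w=0$ on $\partial\Omega$, and
\begin{gather}
|R_1|+|R_2|+|R_3|+|\nabla\Phi|+|\nabla w|+h|\nabla^2\Phi|+h|\nabla^2w|\le Cg,
\label{adj1}\\
|\Phi-\phi|+\Big|w-\frac{\tb\nabla\phi}{i\omega}\Big|\le C(h+E),\qquad|\Psi|\le CE .
\label{adj2}
\end{gather}
\end{lemma}

\begin{proof}
Fix a collar of $\partial\Omega$ in which $d$ is smooth, and a cut-off function $\zeta$
supported in it and equal to one near $\partial\Omega$. In the collar let
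$\nu=\nabla d$ and $\nabla_\tau=\nabla-\nu(\nu\cdot\nabla)$. A \emph{profile} is a
smooth function $F(x,y)$, $y\ge0$, that is supported in the collar and decays
exponentially in $y$ with all its derivatives. For $F^h(x)=F(x,d(x)/h)$ we have
\begin{equation}\label{prof}
\nabla F^h=h^{-1}(\partial_yF)^h\,\nu+(\nabla_xF)^h,\qquad
\Delta F^h=h^{-2}(\partial_y^2F)^h+O(E/h).
\end{equation}

\emph{Step 1: the profiles.} Let $\alpha=e^{i\pi/4}(\omega/(\chi\tb))^{1/2}$ and
\begin{align*}
Z&=-\zeta\phi\,e^{-\alpha y},\\
W&=\frac{\zeta}{i\omega}\bigg(\phi\nabla_\tau\tb\;
\frac{e^{-\alpha y}-e^{-\alpha y/\sqrt P}}{1-P}
-\tb\nabla_\tau\phi\;e^{-\alpha y/\sqrt P}\bigg),\\
Y&=\int_y^\infty\big(\dv_xW+i\omega(1-\gamma^{-1})Z\big)\,{\rm d}y' .
\end{align*}
If $P=1$ the quotient in $W$ is replaced by its limit. Then $W\cdot\nu=0$ and
\begin{equation}\label{profeq}
\begin{gathered}
i\omega Z=\chi\tb\,\partial_y^2Z,\qquad
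i\omega W-\mu\tb\,\partial_y^2W=-Z\nabla_\tau\tb,\\
\dv_xW+\partial_yY=-i\omega(1-\gamma^{-1})Z .
\end{gathered}
\end{equation}
On $\partial\Omega$ we have
\[
\int_0^\infty Z\,{\rm d}y=-\frac\phi\alpha,\qquad
Q:=\int_0^\infty W\,{\rm d}y=\frac1{i\omega\alpha}
\Big(\frac{\phi\nabla_\tau\tb}{1+\sqrt P}-\sqrt P\,\tb\nabla_\tau\phi\Big).
\]
The field $Q$ is orthogonal to $\nu$ throughout the collar, and
$(\nu\cdot\nabla)\nu=0$. So on $\partial\Omega$ the divergence of $Q$ equals its
surface divergence. Integrating by parts on $\partial\Omega$, and using
$\omega^2=\gamma\Lambda$ and $\nabla_\tau\phi=\nabla\phi$ there, we find
\begin{equation}\label{solv}
\int_{\partial\Omega}\phi\,Y(\cdot,0)\,{\rm d}S
=-\int_{\partial\Omega}\Big(Q\cdot\nabla\phi
-\frac{(\gamma-1)\Lambda\phi^2}{i\omega\alpha}\Big){\rm d}S
=\frac{e^{i\pi/4}\sqrt\chi}{\omega^{3/2}}\,\cG(\phi)=\frac{2\lambda_1}\gamma .
\end{equation}

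\emph{Step 2: the interior part.} Since $\Lambda$ is simple and $\nu$ is the inner
normal, \eqref{solv} is exactly the solvability condition for
\[
\dv(\tb\nabla\psi)+\Lambda\psi=\frac{2i\omega\lambda_1}{\gamma}\phi\ \text{ in }\Omega,
\qquad\tb\,\nu\cdot\nabla\psi=-i\omega Y(\cdot,0)\ \text{ on }\partial\Omega .
\]
Fix a smooth solution $\psi$, and set $\Phi_1=\phi+h\psi$ and
$w_1=(\ep\lambda)^{-1}\tb\nabla\Phi_1$. Because $\ep\lambda=i\omega+h\lambda_1$,
\[
\gamma^{-1}(\ep\lambda)^2\Phi_1-\dv(\tb\nabla\Phi_1)=O(h^2).
\]
Hence all three residuals \eqref{res} of the triple $(\Phi_1,0,w_1)$ are $O(1)$.

\emph{Step 3: the layer part.} Set
\[
\Phi_2=Z^h-h\zeta\psi\,e^{-d/h},\qquad
\Psi=-\tb\Phi_2-h\,\alpha^{-1}(\nu\cdot\nabla\tb)Z^h,\qquad
w_2=W^h+hY^h\nu .
\]
From \eqref{prof} and $\partial_yZ=-\alpha Z$ we get
\[
\tb\nabla\Phi_2+\nabla\Psi=-Z^h\nabla_\tau\tb+O(hE),\qquad
\dv w_2=(\dv_xW+\partial_yY)^h+O(hE),
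\]
and $\dv\tS(w_2)=\mu h^{-2}(\partial_y^2W)^h+O(E/h)$. By \eqref{profeq}, the terms of
order $h^{-2}$ cancel in each residual of $(\Phi_2,\Psi,w_2)$, and what is left is
$O(E/h)$.

\emph{Step 4: the boundary values.} The function $\Phi=\Phi_1+\Phi_2$ vanishes on
$\partial\Omega$. By the choice of $W(\cdot,0)$ and of the boundary condition for
$\psi$, the trace of $w_1+w_2$ has the form $hk_1+h^2k_2\nu$. Here $k_1\cdot\nu=0$, and
$k_1,k_2$ are bounded in $C^\infty(\partial\Omega)$ uniformly in $h$. Extend $k_1$ and
$k_2$ as constants along the normals and put
\[
w=w_1+w_2-\zeta\,(hk_1+h^2k_2\nu)\,e^{-d/h}.
\]
The last term is $O(hE)$, its divergence is $O(hE)$, and its second derivatives are
$O(E/h)$. It therefore changes the residuals by $O(E/h)$. The remaining bounds in
\eqref{adj1} and \eqref{adj2} follow from \eqref{prof}.
\end{proof}

\subsection{Spectral analysis of the linearised system}

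Here we prove Theorem \ref{law}(i). Let $D$ be the closed disc
$|z-\lambda|\le h^{-3/4}$. For $z\in D$ put $k=\ep z$, so that $k\to i\omega$ uniformly
as $\ep\to0$. For $\delta\ge0$ consider the problem
\begin{equation}\label{resolv}
\begin{gathered}
k\varrho+\dv(\rb u)=0,\qquad\gamma^{-1}kq+\dv u=\ep\chi\Delta\Theta+\delta\phi,\\
k\rb u+\nabla q=\ep\dv\tS(u),\qquad q=\tb\varrho+\rb\,\Theta,\qquad u,\Theta\in H^1_0 .
\end{gathered}
\end{equation}
Eliminating $\varrho$ and $q$ gives an operator from $H^1_0$ to $H^{-1}$, acting on
$(u,\Theta)$, that depends holomorphically on $z$. It is a compact perturbation of
\[
(u,\Theta)\mapsto\big(-\ep\dv\tS(u)-k^{-1}\nabla\dv u,\ -\ep\chi\Delta\Theta\big),
\]
and this map is coercive after multiplication by $1+i$. So the operator is Fredholm
of index zero. If $D$ contains no eigenvalue, then \eqref{resolv} has a unique
solution, holomorphic in a neighbourhood of $D$.

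For any solution of \eqref{resolv} let $B=\|(q,u)\|$. The first two equations give
\[
k\rb\,\Theta-\ep\chi\Delta\Theta=k(1-\gamma^{-1})q-\rb u\cdot\nabla\tb+\delta\phi .
\]
Multiplying by the complex conjugate of $\Theta$ and taking imaginary parts, we bound
$\|\Theta\|$. The equations then bound $\|\varrho\|$, $\ep\|\Delta\Theta\|$ and
$\|\dv u\|$. The momentum equation yields
\begin{equation}\label{mom}
k\int\rb|u|^2+\ep\int\tS(u):\nabla u^*=\int q\dv u^*,
\end{equation}
where $u^*$ is the complex conjugate of $u$. Altogether,
\begin{equation}\label{linest}
\|\Theta\|+\|\varrho\|+\ep\|\Delta\Theta\|+\|\dv u\|+h\|\nabla u\|\le C(B+\delta).
\end{equation}

Let $b=\int(\gamma^{-1}q\Phi+\varrho\Psi+\rb u\cdot w)$, with $\Phi,\Psi,w$ from Lemma
\ref{lem:adj}. We claim that, for small $\ep$ and all $z\in D$,
\begin{equation}\label{claim}
B\le C(|b|+\delta).
\end{equation}
Otherwise there is a sequence of solutions with $\ep\to0$, $B=1$, $b\to0$ and
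$\delta\to0$. By \eqref{linest}, $\ep\Delta\Theta\rightharpoonup0$ in $L^2$ and
$\ep\nabla u\to0$ in $L^2$, while $u$ is bounded in $H(\dv)$ and has zero normal
trace. Any weak limit $(q_\infty,u_\infty)$ therefore satisfies
\[
i\omega\gamma^{-1}q_\infty+\dv u_\infty=0,\qquad
i\omega\rb u_\infty+\nabla q_\infty=0,\qquad u_\infty\cdot n|_{\partial\Omega}=0 .
\]
As $\Lambda$ is simple, $q_\infty=c_0\phi$ and $u_\infty=-c_0\tb\nabla\phi/(i\omega)$ for
some constant $c_0$. By \eqref{adj2}, $b\to2c_0/\gamma$, so $c_0=0$. Thus $q$ and $u$
tend to zero weakly in $L^2$, and hence strongly in $H^{-1}$. The momentum equation
shows that $\nabla q\to0$ in $H^{-1}$, so $q\to0$ in $L^2$ by the inequality
$\|q\|\le C(\|\nabla q\|_{H^{-1}}+\|q\|_{H^{-1}})$ of Ne\v cas. The imaginary part of
\eqref{mom} now gives $u\to0$ in $L^2$. This contradicts $B=1$ and proves
\eqref{claim}.

Suppose that $D$ contains no eigenvalue, and take $\delta=\ep$. We test
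\eqref{resolv} with $\Psi,\Phi,w$ and use $\Theta=\tb q-\tb^2\varrho$. By
\eqref{adj1}, \eqref{adj2}, \eqref{linest} and \eqref{claim},
\[
(z-\lambda)\,b(z)=\int\phi\Phi-\int\big(qR_1+\varrho R_2+\rb u\cdot R_3\big)
=1+O(h)+O\big(h^{-1/2}|b(z)|\big).
\]
On $\partial D$ we have $|z-\lambda|=h^{-3/4}$, so $(z-\lambda)b(z)\to1$ uniformly
there. Then $\oint_{\partial D}b\,{\rm d}z\to2\pi i$, which is impossible for a
holomorphic function. Hence $D$ contains an eigenvalue. \qed

\subsection{Evolution of the acoustic amplitude}\label{ss:gr}

We turn to Theorem \ref{law}(ii). For the solution of the nonlinear system let
\[
b(t)=\int\big(e\,\Phi+\ep^{-1}r\,\Psi+m\cdot w\big).
\]
The energy flux in \eqref{energy} is $u+G=\tb m+\vt m+G_0$. Since $\Phi$, $w$, $u$ and
$\vt$ vanish on $\partial\Omega$, the three balance laws give
\[
\begin{split}
b'=\int\Big(&\ep^{-1}m\cdot(\tb\nabla\Phi+\nabla\Psi)
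+\ep^{-1}(\vt m+G_0)\cdot\nabla\Phi+\ep^{-1}\chi\vt\Delta\Phi\\
&+\ep^{-1}q\dv w+m\otimes u:\nabla w+u\cdot\dv\tS(w)\Big).
\end{split}
\]
In the third and sixth terms we substitute the exact identities
\[
\vt=\ep\tb q-\tb^2r-\tb r\vt,\qquad u=\tb m-\tb ru .
\]
With the notation \eqref{res} this leads to
\[
\begin{split}
b'-\lambda b={}&-\int\big(qR_1+\ep^{-1}rR_2+m\cdot R_3\big)
+\int\Big(\ep^{-1}(\vt m+G_0)\cdot\nabla\Phi-\ep^{-1}\chi\tb r\vt\,\Delta\Phi\Big)\\
&+\int\Big(m\otimes u:\nabla w-\tb ru\cdot\dv\tS(w)
-\frac{\ep\lambda}{2c_p}\rho|u|^2\Phi\Big).
\end{split}
\]
By \eqref{state} and \eqref{adj1},
\begin{equation}\label{bprime}
|b'-\lambda b|\lesssim\int g\Big(|u|+|q|+\ep|\nabla u|+h^{-2}|\vt|+h^{-3}\vt^2\Big).
\end{equation}
Hardy's inequality $\|\vt/d\|\le C\|\nabla\vt\|$ gives
\begin{equation}\label{hardy}
\int E|\vt|\le Ch^{3/2}\|\nabla\vt\|,\qquad\int E\vt^2\le Ch^2\|\nabla\vt\|^2 .
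\end{equation}
We integrate \eqref{bprime} in time, using \eqref{hardy}, $\|g\|\le Ch^{-1/2}$ and
$T\lesssim h$. By Proposition \ref{prop:unif},
\begin{equation}\label{bint}
\int_0^T|b'-\lambda b|\,{\rm d}t\lesssim Ah^{1/2}+X+\frac Xh+\frac{X^2}{h^2}
\lesssim Ah^{1/8}.
\end{equation}
The preliminary bound $X\lesssim Ah$ would have given no smallness here. Duhamel's
formula now yields
\[
|b(t)-e^{\lambda t}b(0)|\lesssim\big(1+e^{T\Real\lambda}\big)Ah^{1/8},\qquad0\le t\le T.
\]

It remains to replace $b$ by $\cA$. From \eqref{state}, \eqref{prelim}, \eqref{adj2}
and \eqref{hardy},
\[
|b(t)-\cA(t)|\lesssim Ah^{1/2}+h^{-1/2}\|\nabla\vt(t)\| .
\]
The last term is zero at $t=0$. Its integral over $(0,T)$, divided by $h$, is
$\lesssim X/h\lesssim Ah^{1/8}$. Since $h^{1/8}=\ep^{1/16}$, this proves \eqref{amp}.
\qed

\subsection{A container with an amplified mode}

We prove Proposition \ref{example}. The container will be a thin ring with a
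constriction, across which the wall temperature rises steeply.

\emph{Step 1: a one-dimensional problem.} For positive $2\pi$-periodic functions $H$
and $\sT$ of a variable $s$, let $\Lambda$ be the lowest positive periodic eigenvalue
of
\begin{equation}\label{SL}
f'=\frac J{H^2\sT},\qquad J'=-\Lambda H^2f,\qquad\int_0^{2\pi}H^2f^2\,{\rm d}s=1 .
\end{equation}
When $\Lambda$ is simple and $\sT$ is smooth, put
\[
\cG_1=\int_0^{2\pi}H\sqrt{\sT}\,\Big(\frac{\sT'ff'}{1+\sqrt P}-\sqrt P\,\sT f'^2
-(\gamma-1)\Lambda f^2\Big){\rm d}s .
\]
We shall find smooth $H$ and $\sT$, with $|\sT-1|<\beta$, for which $\Lambda$ is simple
and $\cG_1>0$. We use the continuous dependence of the system \eqref{SL} on its
coefficients: if $H$ and $\sT$ converge almost everywhere, with uniform positive upper
and lower bounds, then the eigenvalues converge, and for a simple eigenvalue $(f,J)$
converges uniformly up to sign.

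Start from $\sT=1$ and $H_0^2=1+c_1\cos2s$. For small $c_1>0$ the double eigenvalue $1$
splits into $1\mp c_1+O(c_1^2)$, so $\Lambda$ is simple. Its eigenfunction is periodic
and not constant, so $fJ>0$ somewhere. After a translation, $fJ>0$ at $s=0$.

Next let $\sT_*(s)=1+c_2(1-s/\pi)$ on $(0,2\pi)$, extended periodically. This function
jumps from $1-c_2$ to $1+c_2$ at $s=0$. Fix $c_2\in(0,\beta)$ so small that the
eigenvalue for $(H_0,\sT_*)$ is still simple and its eigenfunction still satisfies
$f_*(0)J_*(0)>0$.

Let $\sT_\ell$ be the convolution of $\sT_*$ with an even nonnegative mollifier
supported in $(-\ell,\ell)$. Then $\sT_\ell=\sT_*$ outside that interval, and
$\sT_\ell'$ is bounded in $L^1$. Given $\tau\in(0,\min H_0)$, choose a smooth $H_\ell$
with values in $[\tau,\max H_0]$, equal to $\tau$ on $(-\ell,\ell)$ and to $H_0$
outside $(-2\ell,2\ell)$. Let $\ell\to0$ with $\tau$ fixed. For the coefficients
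$(H_\ell,\sT_\ell)$ the eigenvalue is eventually simple, and $(f,J)\to(f_*,J_*)$
uniformly. The first term in the integrand of $\cG_1$ equals
\[
\frac{fJ}{1+\sqrt P}\;\frac{2\big(\sqrt{\sT_\ell}\,\big)'}{H_\ell}.
\]
Apart from this term on $(-\ell,\ell)$, the integrand is bounded uniformly in $\ell$.
Hence
\[
\lim_{\ell\to0}\cG_1=\frac{2f_*(0)J_*(0)}{(1+\sqrt P)\,\tau}
\big(\sqrt{1+c_2}-\sqrt{1-c_2}\,\big)+C_*,
\]
where $C_*$ depends on $H_0,\sT_*,\gamma,P$ but not on $\tau$. Choosing first $\tau$ and
then $\ell$ small, we obtain $\cG_1>0$. We set $H=H_\ell$, and we take for $\sT$ a
trigonometric polynomial so close to $\sT_\ell$ in $C^1$ that all the strict
inequalities persist.

\emph{Step 2: the ring.} Let $\tb$ be the harmonic polynomial in $(x_1,x_2)$ with
$\tb(\cos s,\sin s)=\sT(s)$. For small $\iota>0$ let $\Omega_\iota$ be the image of
\[
\mathcal O=\{(s,y)\in(\R/2\pi\mathbb Z)\times\R^2:\ |y|<H(s)\}
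\]
under the map $x=((1+\iota y_1)\cos s,\ (1+\iota y_1)\sin s,\ \iota y_2)$. This is a
smooth bounded domain, and $|\tb-1|<\beta$ on its closure.

The spectral convergence on thin domains is classical (cf.\ \cite{HR}), and we recall
the argument. After division by $\iota^2$, and up to factors $1+O(\iota)$, the
quadratic forms $\int\tb|\nabla\phi|^2$ and $\int\phi^2$ on $\Omega_\iota$ become
\[
\int_{\mathcal O}\sT\big(|\partial_s\phi|^2+\iota^{-2}|\nabla_y\phi|^2\big)
\qquad\text{and}\qquad\int_{\mathcal O}\phi^2 .
\]
As $\iota\downarrow0$ the first form increases to the form of \eqref{SL}, defined on
the functions independent of $y$. The embedding
$H^1(\mathcal O)\subset L^2(\mathcal O)$ is compact, so by the min-max principle all
eigenvalues converge. In particular the lowest positive eigenvalue of \eqref{mode} on
$\Omega_\iota$ is simple for small $\iota$. A suitable multiple $\phi_\iota$ of its
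eigenfunction converges to $f$ in $L^2(\mathcal O)$, and the energies converge as
well. So $\varphi=\phi_\iota-f(s)$ satisfies
\begin{equation}\label{thin}
\int_{\Omega_\iota}\big(\varphi^2+|\nabla\varphi|^2\big)=o(\iota^2).
\end{equation}

\emph{Step 3: the boundary integral.} The equation for $\phi_\iota$ gives
$\int_{\Omega_\iota}|\Delta\varphi|^2=O(\iota^2)$. On $\partial\Omega_\iota$ the function
$\partial_n\varphi=-f'(s)\,n\cdot\nabla s$ is $O(\iota)$, and its tangential gradient is
$O(1)$. The dilated domains $\iota^{-1}\Omega_\iota$ have uniformly smooth boundaries.
The local $H^2$ estimates for the Neumann problem and the trace inequality, summed
over pieces of length $\iota$, therefore give
\[
\begin{split}
\iota\int_{\partial\Omega_\iota}\big(\varphi^2+|\nabla\varphi|^2\big)
\le{}&C\int_{\Omega_\iota}\big(\varphi^2+|\nabla\varphi|^2+\iota^2|\Delta\varphi|^2\big)\\
&+C\iota\int_{\partial\Omega_\iota}
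\big(|\partial_n\varphi|^2+\iota^2|\nabla_\tau\partial_n\varphi|^2\big).
\end{split}
\]
By \eqref{thin} the right-hand side is $o(\iota^2)$. The area of $\partial\Omega_\iota$
is $O(\iota)$, so replacing $\phi_\iota$ by $f(s)$ in \eqref{G} produces an error
$o(\iota)$. Consequently $\iota^{-1}\cG(\phi_\iota)\to2\pi\cG_1>0$. Normalising
$\phi_\iota$ does not change the sign of $\cG$, and the proposition follows. \qed

\subsection{Proof of Theorem \ref{main}}

Take $\Omega$, $\tb$ and $\phi$ from Proposition \ref{example}, so that
$\lambda_*=\Real\lambda_1>0$. Part (i) follows from Theorem \ref{law}(i), because
$\ep^{-3/8}=o(\ep^{-1/2})$.

For part (ii) choose $q_0\in C_c^\infty(\Omega)$ with $\int q_0\phi=\gamma$. The data
\eqref{data} then give $\cA(0)=a$. Set
\[
\sigma=\frac1{32(N+1)},\qquad M=\ep^{-\sigma},\qquad
T=\frac{2\sigma}{\lambda_*}\sqrt\ep\,|\log\ep| .
\]
Then $e^{T\Real\lambda}=\ep^{-2\sigma}$, and $T\le M\sqrt\ep$ for small $\ep$.

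Suppose that both inequalities in (ii) fail at every $t\le T$ with $t<T_*$. The
continuation criterion quoted in the introduction implies $T_*>T$, and Theorem
\ref{law}(ii) applies with $A\le a\ep^{-\sigma}$. Since $|\cA(t)|\le CA$, the estimate
\eqref{amp} gives
\[
\frac{a\,(\ep^{-2\sigma}-1)}{\lambda_*}
=\frac1{\sqrt\ep}\int_0^T\big|e^{\lambda t}\cA(0)\big|\,{\rm d}t
\le Ca\,\ep^{-\sigma}|\log\ep|+Ca\,\ep^{1/32}\ep^{-2\sigma}.
\]
This is false for $\ep\le\ep_0$, with $\ep_0$ independent of $a$. \qed

\section{Concluding remarks}\label{sec3}

We have shown that the uniform bounds behind the low Mach number approximation fail
for a gas whose no-slip walls are kept at a nonuniform temperature, and that the
boundary integral \eqref{G} decides whether a simple acoustic mode grows or decays.
The failure occurs for every perfect gas and for arbitrarily small, fixed temperature
differences, although the container then depends on the gas and on the size of these
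differences.

The nonlinear statement has limits. It asserts that either the acoustic energy is
amplified or a supremum norm becomes large. We expect the first alternative to be the
true one, but we have not proved this. Nor do we describe the solution after the
growth phase. In particular, we do not exclude convergence in some weak sense, to a
limit system that may contain additional terms generated by the sound.

Finally, the amplification relies on an exchange of heat with the wall. The polymer
number density in \cite{SW} obeys a no-flux condition, and we make no claim about that
model. It remains open whether its incompressible limit survives, with no-slip walls,
when the polymeric pressure is kept at leading order, and whether prescribing the
polymer concentration on the wall produces the instability found here.

\end{document}
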